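\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Isom}{Isom}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
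\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Clifford-Wolf homogeneous Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simply connected Clifford-Wolf homogeneous Finsler
manifolds. As in the Riemannian case, settled by Berestovskii and
Nikonorov, the underlying manifold is a product of a Euclidean space,
compact simple Lie groups and odd-dimensional spheres. The metric comes
from a symmetric Berwald metric by a navigation in which the wind depends
on the holonomy orbit of the velocity. We also classify the restrictively
Clifford-Wolf homogeneous Finsler manifolds with arbitrary fundamental
group. The list contains reversible metrics that are not Berwald.

\vspace{2mm}\noindent Key words and phrases: Clifford-Wolf translation,
homogeneous Finsler manifold, Killing field of constant length, Zermelo
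navigation, adjoint orbit.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and the main result}

This paper extends the classification of Clifford-Wolf homogeneous
manifolds from Riemannian metrics to arbitrary Finsler metrics. A
\emph{Clifford-Wolf translation} is an isometry with constant displacement
function. A manifold is \emph{Clifford-Wolf homogeneous} (CW-homogeneous)
if such translations carry any point to any other. It is
\emph{restrictively CW-homogeneous} if it is covered by open sets within
each of which any point can be so carried to any other.

V.N.~Berestovskii and Yu.G.~Nikonorov \cite{BN} proved that, up to scaling
of the factors, the simply connected CW-homogeneous Riemannian manifolds are
the products
\begin{equation}\label{model}
(M,g_0)=\R^k\times M_1\times\dots\times M_r\qquad(k,r\ge0),
\end{equation}
where each $M_i$ is a simply connected compact simple Lie group with the
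metric of the Killing form, or the unit sphere of some $\mathbb C^m$,
$m\ge3$. (We regard $S^3$ as a group.) Call these the \emph{model spaces}.
We shall see that Finsler geometry adds no manifolds to this list, but that
it adds many metrics.

On a group factor, let $\fw_i$ be a Cartan subalgebra of the algebra of left
invariant vector fields. On a sphere factor, let $\fw_i$ be spanned by the
Hopf field $p\mapsto\sqrt{-1}\,p$. The vector fields in
$\fw=\bigoplus\fw_i$ are called \emph{winds}. A function on $TM\setminus0$
is \emph{parallel} if it is invariant under the parallel transport of $g_0$.

\begin{definition}\label{data}
\emph{Navigation data} on a model space consist of a parallel Finsler metric
$F_0$ and a smooth parallel map $W:TM\setminus0\to\fw$, positively
homogeneous of degree one. They are \emph{admissible} if $y\mapsto y+W(y)_p$
is a bijection of each $T_pM\setminus0$ and the formula
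\begin{equation}\label{nav}
F\bigl(y+W(y)_p\bigr)=F_0(y),\qquad y\in T_pM\setminus0,
\end{equation}
defines a Finsler metric $F$.
\end{definition}

Thus $F_0$ and $W$ amount to Weyl group invariant functions on a maximal
flat. For any navigation data, $(F_0,\varepsilon W)$ is admissible when
$\varepsilon$ is small, because strong convexity of the indicatrix is an
open condition.

\begin{theorem}\label{main}
For a connected simply connected Finsler manifold the following conditions
are equivalent:

1) it is CW-homogeneous;

2) it is restrictively CW-homogeneous;

3) it is isometric to a model space \eqref{model} with the metric
\eqref{nav} defined by admissible navigation data.
\end{theorem}

The problem solved by Theorem \ref{main} was posed by S.~Deng and M.~Xu
\cite{DXR,XDS}, and their results are the closest to ours that we know. They
solved it for Randers metrics \cite{DXR} and for all Finsler metrics on
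spheres \cite{XDS}. They also treated left invariant
$(\alpha,\beta)$-metrics on compact semisimple groups \cite{XDab}, and
certain $(\alpha_1,\alpha_2)$-metrics on compact simple groups \cite{XDaa}.
In all these cases the metrics found are Randers. They arise by Zermelo
navigation \cite{BRS} with a fixed wind $w$, which in our notation is the
case $W(y)=F_0(y)w$.

The proof in \cite{BN} rests on showing that the manifold is locally
symmetric. A CW-homogeneous Finsler manifold need not be symmetric, so we
argue differently. Our starting point is an observation used in \cite{XDS}:
a Killing field has constant length exactly when its adjoint orbit projects
into a level set of the norm.

Sections 1 and 2 collect the tools. In Section 3 we single out the generic
Killing fields of constant length, and attach to each an abelian algebra of
fields without zeros, of the largest possible dimension. In Section 4 we
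deduce that a single generic field forces the product structure
\eqref{model}. Section 5 describes how the projected orbits fill the tangent
space, and Section 6 completes the proof of Theorem \ref{main}. In Section 7
we drop simple connectedness and classify all restrictively CW-homogeneous
Finsler manifolds (Theorem \ref{quot}). The last section recovers the
Riemannian theorem and exhibits reversible CW-homogeneous metrics on $SU(3)$
that are not Berwald.

\section{Preliminaries}

Manifolds are connected. Finsler metrics are $C^\infty$ off the zero section
and strongly convex, but need not be reversible. For $y\in T_pM\setminus0$
we write $g_y$ for the Hessian of $F^2/2$ at $y$, $\ell_y=g_y(y,\cdot)$ for
its differential, and $R_y:T_pM\to T_pM$ for the Riemann curvature.

\begin{pred}[\cite{DXR}, Section 3]\label{crit}
A Finsler manifold is restrictively CW-homogeneous if and only if it is
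homogeneous and every tangent vector is a value of a Killing field of
constant length.
\end{pred}

We use Morse theory in the following form (\cite[\S17]{Mil}; see \cite{Shen}
for Finsler metrics). If $M$ is complete and $p'\ne p$ is a regular value of
$\exp_p$, then the space of paths from $p$ to $p'$ is homotopy equivalent to
a cell complex with one cell for each geodesic from $p$ to $p'$. The
dimension of the cell is the number of conjugate points on the geodesic,
counted with multiplicity.

\begin{lemma}\label{onto}
Let $f$ be a smooth map into a $d$-dimensional manifold whose rank is
nowhere equal to $d-1$. Let $K$ be a compact subset of the source, and $D$ a
connected open set disjoint from $f(\partial K)$. If $f$ has rank $d$ at some
point of $K\cap f^{-1}(D)$, then $D\subset f(K)$.
\end{lemma}

\begin{proof}
The image $C$ of the set of critical points in $K$ is compact, and has
Hausdorff dimension at most $d-2$ by \cite[3.4.3]{Fed}. So $D\setminus C$ is
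connected and dense in $D$. Its intersection with $f(K)$ is nonempty, open
and closed in it.
\end{proof}

Now let $M$ be a model space and $o\in M$. Put
$\cG=\R^k\times\prod\Isom_0(M_i)$. The isotropy group $\cH$ of $\cG$ at $o$
is the holonomy group. Parallel functions are the $\cG$-invariant ones, and
they correspond to $\cH$-invariant functions on $T_oM\setminus0$.

A \emph{Cartan subspace} of $T_oM$ is the sum of $\R^k$, a Cartan subalgebra
for each group factor, and a line for each sphere factor. Its \emph{roots}
are the roots of these subalgebras and the coordinates on these lines. It
meets every $\cH$-orbit. Two of its vectors that are annihilated by the same
roots belong to exactly the same Cartan subspaces. A vector annihilated by no
root is \emph{regular}. Such a vector lies in a single Cartan subspace, which
is the normal space to its orbit. The other vectors form a closed
semialgebraic set of codimension at least $3$.

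An $\cH$-invariant function on $T_oM\setminus0$ is smooth if its restriction
to a Cartan subspace is smooth \cite{Dad}. It is a Minkowski norm if that
restriction is one \cite{Sz,Ly}.

\begin{lemma}\label{perp}
Some Cartan subspace is $g_0$-orthogonal to the values at $o$ of all winds.
\end{lemma}

\begin{proof}
Only group factors need an argument, and it goes back to Kostant \cite{Ko}.
Let $c$ represent a Coxeter element for a Cartan subalgebra $\ft$. Then
$\ft=(1-\Ad c)\ft$, so $\ft$ is orthogonal to the Lie algebra of any maximal
torus containing $c$.
\end{proof}

\section{On Killing fields of constant length and their adjoint orbits}

Let $X\ne0$ be a Killing field of constant length on a Finsler manifold. It
is also a Killing field of constant length for the Riemannian metric $g_X$.
Its integral curves are geodesics of $F$ \cite{DXF}. Hence $R_X$ is the
Jacobi operator of $g_X$ in the direction $X$, and the two metrics have the
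same Jacobi fields along these curves \cite[\S6.2]{Shen}. Put
$\omega_X=g_X(X,\cdot)$, and define a $g_X$-skew operator $A$ by
$g_X(Au,v)=d\omega_X(u,v)$.

\begin{lemma}\label{curv}
1) $R_X=-A^2/4$.

2) If $Z$ is a Killing field, then $\omega_X([Z,X])=0$. If moreover
$\omega_X(Z)$ is constant, then $AZ=[Z,X]$.

3) The conjugate times along an integral curve of $X$ are determined by the
characteristic polynomial of $R_X$ at its initial point. Their multiplicities
are even.
\end{lemma}

\begin{proof}
We have $A=2\nabla X$ for the Levi-Civita connection of $g_X$, so 1) is
\cite[Proposition 1]{BN}. By \cite[Theorem 5]{BN}, $R_X$ is parallel along the
integral curves. Its nonzero eigenvalues are positive and have even
multiplicities by 1). This gives 3).

Since the flow of $Z$ preserves $F$, we have
$\omega_X([Z,X])=Z\bigl(F^2(X)/2\bigr)=0$ and
$L_Z\omega_X=g_X([Z,X],\cdot)$. Cartan's formula now gives 2).
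\end{proof}

By a \emph{compact transitive algebra} we mean a Lie algebra $\g$ of complete
Killing fields that has an invariant inner product and spans every tangent
space. We fix one until the end of Section 5, with the following notation.

The center of $\g$ is $\fz$, and $\g^s=\bigoplus\g_i$ is the sum of the simple
ideals. The invariant inner product $\ip{\cdot}{\cdot}$ is chosen equal to
minus the Killing form on $\g^s$. Roots of a Cartan subalgebra $\ft$ are
regarded as vectors $\alpha\in\ft$. Thus for $T\in\ft$ the eigenvalues of
$\ad T$ on the real root plane $\g_\alpha=\g_{-\alpha}$ are
$\pm\sqrt{-1}\ip{\alpha}{T}$.

Let $\pi:\g\to T_oM$ be evaluation at a base point $o$, let $\h=\ker\pi$, and
let $\ft_\h$ be a maximal abelian subalgebra of $\h$. We identify $T_o^*M$ with
$\h^\perp$. Let $\Sigma$ be the set of nonzero fields of constant length in
$\g$. The adjoint orbit of $X$ is denoted by $O_X$, and
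$\Lambda_X=\pi(O_X)$. For $X\in\Sigma$ we have $O_X\subset\Sigma$, and
$\Lambda_X$ lies in a level set of $F$.

\begin{lemma}\label{conv}
Let $Y\in\Sigma$, $y=\pi Y$ and $\Phi=O_Y\cap\pi^{-1}(y)$. Let
$\xi\in\h^\perp$ represent $\ell_y$.

1) The maximum of $\ell_y$ on $\Lambda_Y$ is attained only at $y$, and
$[\xi,Y]=0$.

2) The subspaces $\pi[\g_i,Y]$ are mutually $g_y$-orthogonal.

3) Let $\alpha$ be a root of any Cartan subalgebra containing $Y$, with
$\ip{\alpha}{Y}>0$. If $\alpha\in\h$, then $\g_\alpha\subset\h$. If
$\alpha\notin\h$, then $\ell_y(\pi\alpha)>0$.

4) The centralizer $\g_\xi$ has a semisimple ideal $\fs\subset\h$ such that
$\Phi$ is the orbit of $Y$ under $\exp\fs$.

5) The kernel of $\pi$ on $T_YO_Y=[\g,Y]$ is $T_Y\Phi$. It is a sum of root
planes of any Cartan subalgebra containing $\xi$ and $Y$. In particular,
$\pi|_{O_Y}$ has even rank everywhere.
\end{lemma}

\begin{proof}
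The first claim of 1) is strict convexity. It says that $\Phi$ is the set of
maxima of $\ip{\xi}{\cdot}$ on $O_Y$. The maxima of such a height function are
the points of the orbit that share a closed Weyl chamber with $\xi$. They
commute with $\xi$ and form one orbit of $\exp\g_\xi$. Let $\fs$ be the sum of
the simple ideals of $\g_\xi$ in which $Y$ has a nonzero component. Then
$\Phi$ is an orbit of $\exp\fs$, and the differences of its points span $\fs$.
These differences lie in $\h$, which proves 4).

Differentiating the constant function $F^2(\pi e^{t\ad Z}Y)$ twice, we get
\begin{equation}\label{second}
g_y(\pi[Z,Y],\pi[Z,Y])=-\ell_y(\pi[Z,[Z,Y]])=\ip{[Z,\xi]}{[Z,Y]}.
\end{equation}
The last expression is additive over the ideals, which gives 2). For a unit
vector $Z\in\g_\alpha$ the middle expression equals
$\ip{\alpha}{Y}\ell_y(\pi\alpha)$. So in 3) we have $\ell_y(\pi\alpha)\ge0$,
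with equality exactly when $\g_\alpha\subset\h$. Since
$\alpha\in[\g_\alpha,\g_\alpha]$, assertion 3) follows.

Finally, take a Cartan subalgebra containing $\xi$ and $Y$. The last
expression in \eqref{second} is then diagonal, with coefficient
$\ip{\alpha}{\xi}\ip{\alpha}{Y}$ on $\g_\alpha$. So the kernel in 5) is the sum
of the planes with $\ip{\alpha}{\xi}=0\ne\ip{\alpha}{Y}$, that is,
$[\g_\xi,Y]$.
\end{proof}

\section{Generic Killing fields of constant length}

For $X\in\Sigma$ let $\fc_X$ be the center of the centralizer of $X$, and put
$$
\fb_X=\{V\in\fc_X:\ \omega_X(V)\text{ is constant on }M\}.
$$
This abelian algebra contains $X$ and lies in every Cartan subalgebra that
contains $X$.

\begin{definition}
A field $X\in\Sigma$ is \emph{generic} if the fields in $[\g,X]+\fb_X$ span
the tangent space at some point of $M$.
\end{definition}

Conjugates and positive multiples of generic fields are generic.

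\begin{pred}\label{sard}
The values at $o$ of the non-generic fields in $\Sigma$ form a set of measure
zero.
\end{pred}

\begin{proof}
The algebra $\g$ is a finite union of orbit type strata. The stratum through
$X$ is a submanifold with tangent space $[\g,X]\oplus\fc_X$. Divide $\Sigma$
into finitely many pieces according to the stratum and to $\dim\fb_X$.

Each function $\phi_p(Z)=F^2(Z_p)-F^2(Z_o)$, $p\in M$, vanishes on $\Sigma$ and
is smooth near it. By Lemma \ref{curv}, the common kernel of the $d\phi_p$ on
the tangent space of the stratum at $X\in\Sigma$ is $[\g,X]\oplus\fb_X$. Choose
finitely many $\phi_p$ whose differentials are independent on this tangent space
and cut out that kernel. Near $X$ they define a submanifold $P$ of the stratum.
It contains all nearby points $X'$ of the same piece, and
$T_{X'}P=[\g,X']\oplus\fb_{X'}$, by inclusion and equality of dimensions. If $X'$
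is not generic, it is therefore a critical point of $\pi|_P$. Countably many
such neighborhoods cover each piece, so Sard's theorem applies.
\end{proof}

In the rest of this section $X$ is generic, $d=\dim M-\dim\fb_X$, and $E_y$
denotes the image of $R_y$.

\begin{pred}\label{free}
The characteristic polynomial of $R_X$ is constant on $M$, and nonzero fields in
$\fb_X$ have no zeros. For $Y\in O_X$ and $y=\pi Y$ we have
$$
\ker R_y=\pi\fb_Y,\qquad \dim E_y=d,\qquad \pi[\g,Y]\subset E_y .
$$
The inclusion is an equality for $Y$ in a dense subset of $O_X$.
\end{pred}

\begin{proof}
The action of $\g$ on the homogeneous space $M$ is analytic. So
$[\g,X]+\fb_X$ spans the tangent spaces over a dense open set $M^*$. By Lemma
\ref{curv}, over $M^*$ the operator $A$ is a quotient of $-\ad X$; its image is
spanned by $[\g,X]$ and its kernel by $\fb_X$. The characteristic polynomial of
$A$ thus takes finitely many values on $M^*$, and by continuity it is constant
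on $M$. As $A$ is skew, $\ker A$ is a smooth subbundle of $TM$.

Let $V\in\fb_X$ vanish at $p$. It is a Killing field of $g_X$, so
$B=(\nabla V)_p$ is skew. The function $g_X(V,V)$ is annihilated by $\fb_X$, and
hence, by density of $M^*$, by $\ker A$. So $V$ vanishes along every curve from
$p$ tangent to $\ker A$, and $B$ vanishes on $\ker A_p$. Differentiating $AV=0$
gives $A_pB=0$. Therefore $B^2=0$, whence $B=0$ and $V=0$.

It follows that $\fb_X$ spans $\ker A$ at every point. The remaining assertions
follow from Lemma \ref{curv} by moving points of $M$ to $o$.
\end{proof}

The rank of $\pi|_{O_X}$ can drop below $d$. The next proposition shows that
the missing directions are supplied by other points of the same fiber.

\begin{pred}\label{cone}
Let $y\in\Lambda_X$ and $\Phi=O_X\cap\pi^{-1}(y)$. Then
$E_y=\bigcup_{Y\in\Phi}\pi[\g,Y]$.
\end{pred}

\begin{proof}
We may assume $d>0$. Let $P$ be the projection onto $E_y$ along $\ker R_y$, and
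define $f:O_X\to E_y$ by $f(Y)=P(\pi Y-y)$. Along $\Phi$ we have $df=\pi$, with
kernel $T\Phi$ by Lemma \ref{conv}. So on a small closed tube $K$ around $\Phi$
we have $|f(\exp\nu)|\ge c|\nu|$, where $\nu$ is a normal vector to $\Phi$ and
$c>0$ is fixed. In particular, some open ball $D$ about $0$ misses
$f(\partial K)$.

The space $E_{\pi Y}$ depends continuously on $Y\in O_X$. If the tube is small,
$P$ is injective on this space for all $Y$ in a neighborhood of $K$. There $f$
has the same rank as $\pi|_{O_X}$, which is even and equals $d$ on a dense set.
By Lemma \ref{onto}, $D\subset f(K)$.

Given $e\in E_y$ and small $t>0$, choose $\nu_t$ with $f(\exp\nu_t)=te$. The
vectors $\nu_t/t$ are bounded. Any limit point $\nu$ of them as $t\to0$ is
tangent to $O_X$ at a point of $\Phi$ and satisfies $\pi\nu=e$.
\end{proof}

\begin{corollary}\label{normal}
Let $Y\in O_X$ commute with $\ft_\h$, and let $\xi$, $\Phi$ be as in Lemma
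\ref{conv}. Then some Cartan subalgebra $\ft$ contains $\ft_\h$, $Y$ and $\xi$.
Every element of $\h^\perp$ that commutes with $\Phi$ lies in $\ft$. Moreover,
$\dim\fb_X=\dim\ft-\dim\ft_\h$.
\end{corollary}

\begin{proof}
The group $\exp\ft_\h$ fixes $y=\pi Y$, and therefore $\xi$. So $\ft$ exists.
Let $\mathfrak q$ be the space of elements of $\h^\perp$ commuting with $\Phi$.
By Proposition \ref{cone} it is the annihilator of $E_y$. Since
$\fb_Y\subset\ft$ and $\fb_Y\cap\h=0$, we get
$$
\dim\mathfrak q=\dim\fb_Y\le\dim\ft-\dim\ft_\h .
$$
The space $\ft_0=\ft\cap\ft_\h^\perp$ is orthogonal to $\h=\ft_\h+[\ft_\h,\h]$.
It lies in $\g_\xi$ and is orthogonal to the ideal $\fs$, so it commutes with
$\fs$, and hence with $\Phi$. Thus $\ft_0\subset\mathfrak q$, and equality holds
throughout.
\end{proof}

\begin{lemma}\label{center}
If $V\in\fb_X\cap\fz$ and $\pi V\in\pi\g^s$, then $V=0$.
\end{lemma}

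\begin{proof}
Suppose $V\ne0$. There is a unique $U\in\g^s$ orthogonal to $\h\cap\g^s$ with
$\pi U=\pi V$, and $U\ne0$. By uniqueness $U$ commutes with $\h$. So $U-V$ is a
central element of $\h$, and $U\in\ft_\h+\fz$. Choose $Y\in O_X$ that commutes
with $\ft_\h$ and maximizes $\ip{U}{\cdot}$ on $O_X$. Take $\xi,\Phi,\fs,\ft$ as
in Lemma \ref{conv} and Corollary \ref{normal}. Note that $U\in\ft$, and that
$U$ and $\xi$ are orthogonal to $\fs$.

Let $\alpha$ be a root with $\ip{\alpha}{U}>0$, and let $\mathfrak p$ be the sum
of the planes $\g_{\alpha'}$ with $\alpha'-\alpha\in\fs$. This space is
$\fs$-invariant and lies in $[\g,U]\subset\h^\perp$. If it commuted with $Y$, it
would commute with $\Phi$, contrary to Corollary \ref{normal}. So one of these
roots satisfies $\ip{\alpha'}{Y}\ne0$. Since $\ip{\alpha'}{U}>0$, comparing $Y$
with its reflection in $\alpha'$ gives $\ip{\alpha'}{Y}>0$. As
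$\g_{\alpha'}\not\subset\h$, Lemma \ref{conv} gives
$\ip{\alpha}{\xi}=\ip{\alpha'}{\xi}>0$. Summing over all roots, we obtain
$$
\ell_{\pi Y}(\pi V)=\ip{\xi}{U}=\sum_\alpha\ip{\alpha}{\xi}\ip{\alpha}{U}>0 .
$$
Since $V$ is central, the left side is a value of the constant function
$\omega_X(V)$. The same argument applied to $-V$ gives a contradiction.
\end{proof}

\section{Structure results}

In this section $M$ is simply connected and $X$ is generic. Let $X_i$ be the
component of $X$ in $\g_i$, and call $I=\{i:X_i\ne0\}$ the \emph{support} of
$X$. The ideal $\fz\oplus\bigoplus_{i\in I}\g_i$ contains $[\g,X]+\fb_X$. So it
is a compact transitive algebra in which $X$ is generic. Until the end of the
proof of Lemma \ref{sphere} we replace $\g$ by this ideal.

Fix a Cartan subalgebra $\ft=\fz\oplus\bigoplus\ft_i$ containing $\ft_\h$, and
conjugate $X$ into it. Let $\Delta_i$ and $\cW_i$ be the root system and Weyl
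group of $\g_i$. Put $\cW=\prod\cW_i$, $\ft^s=\bigoplus\ft_i$ and
$s_i=\dim(\fc_X\cap\g_i)$. Choose $\fz_0\subset\fz$ that is mapped
isomorphically onto $T_oM/\pi\g^s$, and put $k=\dim\fz_0$. By Corollary
\ref{normal} and Lemma \ref{center},
\begin{equation}\label{count}
k+\dim\pi\ft^s\le\dim\pi\ft=\dim\fb_X\le k+\sum s_i .
\end{equation}
We say that $\g_i$ is of the \emph{first kind} if $\Delta_i\cap\h$ is empty, and
of the \emph{second kind} otherwise. In either case $\Delta_i\not\subset\h$.
Indeed, each root is positive on some element of $\cW X$, so otherwise Lemma
\ref{conv} would put the whole ideal $\g_i$ into $\h$.

\begin{lemma}\label{kind1}
If $\g_i$ is of the first kind, then $X_i$ is regular in $\g_i$.
\end{lemma}

\begin{proof}
For every $Y\in O_X$ the map $\pi$ is injective on $[\g_i,Y]$. Otherwise, by
Lemma \ref{conv}, $\h$ would contain a root of some Cartan subalgebra of $\g_i$.
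Conjugating it within $\h$ into $\ft_\h$, we would get an element of
$\Delta_i\cap\h$.

Choose $Y^0\in O_X$ at which $\pi|_{O_X}$ has rank $d$, and let $Y=aY^0$, where
$a$ runs over the adjoint group of $\g_i$. By Lemma \ref{conv}, the sum of the
spaces $\pi[\g_j,Y]$ is direct, so its dimension remains $d$. Proposition
\ref{free} gives
$$
T_oM=\pi[\g_i,Y]\oplus\bigoplus_{j\ne i}\pi[\g_j,Y^0]\oplus\pi(a\fb_{Y^0}).
$$
This is a decomposition of vector bundles over $O_{X_i}$. The first summand is
the tangent bundle. The others are trivial, the last one because the stabilizer
of $Y^0$ fixes $\fb_{Y^0}$ pointwise. So the first Pontryagin class of $O_{X_i}$
vanishes.

By Borel's theorem \cite{Bor}, the real cohomology of the full flag manifold of
$\g_i$ is the algebra of polynomials on $\ft_i$ modulo the ideal generated by the
$\cW_i$-invariants of positive degree. The pullback of our class is represented
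by $\sum\ip{\alpha}{\cdot}^2$, summed over the roots with $\ip{\alpha}{X_i}>0$.
So this quadratic form is a multiple of the same sum over all positive roots.
Evaluation at $X_i$ shows that the multiple is $1$. Hence no root is orthogonal
to $X_i$.
\end{proof}

\begin{lemma}\label{kind2}
If $\g_i$ is of the second kind, then $s_i=1$.
\end{lemma}

\begin{proof}
Put $\Delta^0=\Delta_i\cap\h$. Let $\Psi$ be an irreducible rank two system cut
out of $\Delta_i$ by a plane. Suppose that some $Y\in\cW X$ is orthogonal to no
root of $\Psi$. We claim that
\begin{equation}\label{alt}
\Psi\subset\Delta^0\quad\text{or}\quad\Psi\cap\Delta^0=\emptyset .
\end{equation}
Otherwise $\Psi\cap\Delta^0=\{\pm\gamma\}$. Each of $A_2$, $B_2$, $G_2$ has a
non-simple positive root of each length. So after moving $Y$ by the Weyl group of
$\Psi$, we can write $\gamma=a\alpha+b\alpha'$, where $a,b>0$ and
$\alpha,\alpha'\in\Psi\setminus\Delta^0$ are positive on $Y$. Then Lemma
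\ref{conv} gives $0=\ell_{\pi Y}(\pi\gamma)>0$. This proves \eqref{alt}.

Assume $s_i\ge2$, so that $X_i$, taken to be dominant, is positive on two simple
roots. We show that $\Delta^0$ is orthogonal to $\Delta_i\setminus\Delta^0$. This
is impossible, since both sets are nonempty and $\Delta_i$ is irreducible. For
$G_2$ it is enough to take $\Psi=\Delta_i$.

Let $\Delta_i$ be simply laced. Join the two simple roots by a path
$\alpha_1,\dots,\alpha_m$ in the Dynkin diagram. The roots $\alpha_1$ and
$\alpha_2+\dots+\alpha_m$ generate a system $A_2$ with no root orthogonal to $X$.
All subsystems $A_2$ are conjugate, so they all satisfy \eqref{alt}. Any two
non-orthogonal roots lie in one of them, and we are done.

Let $\Delta_i$ be $B_n$, $C_n$ or $F_4\supset B_4$, in the usual coordinates. If
all nonzero coordinates of $X_i$ had the same absolute value, the roots
orthogonal to $X_i$ would span a hyperplane, and $s_i$ would be $1$. So two
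coordinates have distinct nonzero absolute values. Their plane cuts out a system
$B_2$ with no root orthogonal to $X$. All subsystems $B_2$ are conjugate, so they
all satisfy \eqref{alt}. Every root lies in one of them. Hence the long roots of
$\Delta^0$ and the short roots of $\Delta^0$ have the same span. Two
non-orthogonal roots of different lengths generate a $B_2$. So a root outside
$\Delta^0$ is orthogonal to all roots of the other length in $\Delta^0$, and
therefore to $\Delta^0$.
\end{proof}

\begin{lemma}\label{split}
We have $\pi\ft^s=\bigoplus\pi\ft_i$, $\dim\pi\ft_i=s_i$ and
$\dim\fb_X=k+\sum s_i$.
\end{lemma}

\begin{proof}
For an ideal of the first kind put $\fu_i=\ft_i$. For one of the second kind let
$\fu_i$ be spanned by a root in $\Delta_i\setminus\h$. Then $\dim\fu_i=s_i$ by
Lemmas \ref{kind1} and \ref{kind2}. For every nonzero $U_i\in\fu_i$ there is
$Y_i\in\cW_iX_i$ such that
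\begin{equation}\label{pos}
\ell_{\pi Y}(\pi U_i)>0\quad\text{for all $Y\in\cW X$ with $i$-th component $Y_i$.}
\end{equation}
Indeed, by Lemma \ref{conv} it suffices that $U_i$ be a nonnegative combination
of roots that lie outside $\h$ and are positive on $Y_i$. For the second kind
this is clearly achievable. For the first kind take $Y_i$ in a closed chamber
containing $U_i$.

The components $Y_i$ can be chosen independently, so \eqref{pos} shows that $\pi$
is injective on $\bigoplus\fu_i$. Hence equality holds in \eqref{count}, and
$\pi\ft^s=\bigoplus\pi\fu_i$.

It remains to show that $\pi\ft_i$ is a line for an ideal of the second kind. The
differences of points of the polytope $\Pi=\operatorname{conv}\pi(\cW_iX_i)$ span
$\pi\ft_i$, so we must show that $\Pi$ has at most two vertices. Let $\lambda$ be
a linear function on $\pi\ft^s$ with kernel $\bigoplus_{j\ne i}\pi\fu_j$. Suppose
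$v_1,v_2,v_3$ are distinct vertices with
$\lambda(v_1)\le\lambda(v_2)\le\lambda(v_3)$. Some point $v$ of the segment
$[v_1,v_3]$ satisfies $\lambda(v)=\lambda(v_2)$. So
$0\ne v-v_2=\sum_{j\ne i}\pi U_j$ with $U_j\in\fu_j$. Choose $Y\in\cW X$ with
$\pi Y_i=v_2$, and with $Y_j$ as in \eqref{pos} whenever $U_j\ne0$. Then
$\ell_{\pi Y}(v-v_2)>0$. But $\pi Y+v-v_2$ lies in the convex hull of
$\Lambda_X$, which contradicts assertion 1) of Lemma \ref{conv}.
\end{proof}

Put $\h_i=\h\cap\g_i$. By Lemma \ref{split}, the ideal $\bigoplus\h_i$ of
$\h\cap\g^s$ contains the Cartan subalgebra $\ft_\h\cap\g^s$ of $\h\cap\g^s$.
Hence $\h\cap\g^s=\bigoplus\h_i$. This is the isotropy algebra of the transitive
algebra $\fz_0\oplus\g^s$. Since $M$ is simply connected, we obtain
\begin{equation}\label{prod}
M=\R^k\times\prod M_i,\qquad M_i=G_i/H_i,\qquad \fm_i:=T_oM_i=\pi\g_i,
\end{equation}
where $G_i$ is the simply connected group with Lie algebra $\g_i$ and $H_i$ is
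connected. For the first kind $\h_i=0$, and so $M_i=G_i$.

\begin{lemma}\label{sphere}
If $\g_i$ is of the second kind, then $M_i$ is a sphere $S^{2m-1}$, $m\ge3$, on
which $G_i$ acts linearly as $SO(2m)$, $SU(m)$, $Sp(m/2)$, $Spin(7)$ or $Spin(9)$.
The set $\pi(O_{X_i})$ is a round hypersphere in $\fm_i$. Its center is a multiple
of the Hopf vector in the case of $SU(m)$, and is $0$ in the other cases.
\end{lemma}

\begin{proof}
The set $\pi(O_{X_i})$ has more than one point and lies in
$$
S=\{u\in\fm_i:\ F(u+\pi(X-X_i))=F(\pi X)\}.
$$
So $S$ is a smooth strongly convex hypersurface. The maximal rank $d_i$ of $\pi$ on
$O_{X_i}$ is thus at most $\dim\fm_i-s_i$. For the first kind the corresponding
rank equals $\dim\fm_i-s_i$. Since
$\sum d_j=d=\sum(\dim\fm_j-s_j)$, we conclude that $d_i=\dim S$. This number is
even, and Lemma \ref{onto} gives $\pi(O_{X_i})=S$.

The barycenter of $O_{X_i}$ is $0$, so $S$ encloses $0$. Being $H_i$-invariant, $S$
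is the indicatrix of a $G_i$-invariant Finsler metric $F_i$ on $M_i$. For this
metric $X_i$ is a generic unit field, with $\fb_{X_i}=\R X_i$ since $s_i=1$. By
Proposition \ref{free}, the curvature operators $R_y$ of $F_i$, $y\in S$, have image
$T_yS$ and constant eigenvalues. The tangent bundle of an even-dimensional sphere
does not split, because its Euler class is nonzero. So there is just one nonzero
eigenvalue $\kappa$.

This has two consequences. First, all conjugate points of $F_i$ have multiplicity
$d_i=\dim M_i-1\ge2$. By Morse theory the simply connected manifold $M_i$ is
$d_i$-connected, so it is a homotopy sphere. A transitive action of a compact
connected Lie group on a simply connected homotopy sphere is equivalent to a linear
action on a standard sphere \cite{Bre}. The simple groups that occur in odd
dimensions are those in the statement \cite[7.13]{Bes}, and $m\ge3$ because
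$\h_i\ne0$.

Second, all nonzero numbers $|\ip{\alpha}{X_i}|$ are equal. Indeed, move $\alpha$
and $X_i$ by one element of $\cW_i$ so that $\alpha\notin\h$. By Lemma \ref{curv},
$R_{\pi X_i}$ then acts on $\pi\g_\alpha\ne0$ by the scalar $\ip{\alpha}{X_i}^2/4$,
which must be $\kappa$.

For $SU(m)$ this means that $X_i$ has two eigenvalues. So $X_i$ is the sum of a
scalar and a nonzero multiple of an orthogonal complex structure. For $Sp(m/2)$ it
means that all standard coordinates of $X_i$ have the same absolute value. The same
holds for $SO(2m)$, since the only alternative, a single nonzero coordinate, gives
a field with zeros. For $Spin(7)$ and $Spin(9)$ exactly one coordinate is nonzero,
while the weights of the spin representation are $\frac12(\pm1,\dots,\pm1)$. So in
the last four cases $X_i$ is a multiple of an orthogonal complex structure. In all
cases $S$ lies in a round hypersphere with the stated center, and therefore equals
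it.
\end{proof}

We fix the linear structure on each sphere $G_i/H_i$ once and for all. Let $\fn_i$
be the algebra of $G_i$-invariant vector fields on $M_i$; these correspond to the
$H_i$-fixed vectors in $\fm_i$. For a group, $\fn_i$ consists of the left invariant
fields. For a sphere it consists of the imaginary complex scalars in the case of
$SU(m)$, and of the imaginary quaternionic scalars in the case of $Sp(m/2)$.
Otherwise it is zero.

Now we return to the original algebra $\g$.

\begin{theorem}\label{struct}
Let $M$ be simply connected, and let $I$ be the support of a generic field. Then
\eqref{prod} identifies $M$ with a model space, and the winds can be chosen so that
$\fz=\fz_0\oplus(\fz\cap\fw)$. Let $\fw'$ be the sum of $\fz\cap\fw$ and of the
$\fw_i$ for the spheres of type $SU(m)$. For every generic $X$ with support $I$,
\begin{equation}\label{leaf}
\Lambda_X=w_o+\cH y,\qquad w\in\fw',\quad y\in T_oM,
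\end{equation}
and $y$ is regular.
\end{theorem}

\begin{proof}
The center $\fz$ commutes with $\fz_0\oplus\bigoplus_I\g_i$, so it lies in
$\fz_0\oplus\bigoplus_I\fn_i$. If $\fn_i\ne0$, let $\fw_i$ be a maximal abelian
subalgebra of $\fn_i$ containing the projection of $\fz$. On a sphere it is spanned
by the Hopf field of an orthogonal complex structure. If $\fn_i=0$, use any
orthogonal complex structure. The set $\Lambda_X$ is the sum of a point of $\pi\fz$
and of the sets $\pi(O_{X_i})$, so \eqref{leaf} follows from Lemmas \ref{kind1} and
\ref{sphere}.
\end{proof}

The ideals $\g_j$ with $j\notin I$ also commute with $\fz_0\oplus\bigoplus_I\g_i$,
and being simple they lie in $\bigoplus_I\fn_i$. In particular,
$\bigoplus_I\fm_i=\pi\g^s$ does not depend on $I$, and the same $\fz_0$ serves for
all supports.

\section{The partition of the tangent space into leaves}

In this section $M$ is simply connected and $\pi\Sigma=T_oM\setminus0$. By a support
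we mean the support of some generic field. Let $\Sigma_J$ be the set of nonzero
limits of generic fields with support $J$. The sets $\Lambda_X$ with
$X\in\bigcup_J\Sigma_J$ are called \emph{leaves}.

The closed cone $\Sigma\cup\{0\}$ meets $\h$ only at $0$, so $\pi$ is proper on it.
Hence the finitely many sets $\pi\Sigma_J$ are closed in $T_oM\setminus0$. By
Proposition \ref{sard} they cover $T_oM\setminus0$.

\begin{lemma}\label{disj}
Two leaves that meet coincide.
\end{lemma}

\begin{proof}
Let $X\ne0$ be a limit of generic fields $X^n$, and let $Y\in\Sigma$ satisfy
$\pi Y\in\Lambda_X$. It suffices to show that $x(t)=\pi e^{t\ad Z}Y$ lies in
$\Lambda_X$ for all $Z\in\g$ and all $t$.

Choose $Z'\in[\g,Y]$ with $[Z,Y]=-\frac14(\ad Y)^2Z'$, and put
$u(t)=\pi e^{t\ad Z}Z'$. By Lemma \ref{curv}, $x(t)$ solves the smooth differential
equation $\dot x=R_xu(t)$ on $T_oM\setminus0$. By Theorem \ref{struct} and
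Proposition \ref{free}, each $\Lambda_{X^n}$ is a compact submanifold with tangent
spaces $E_x$. So it is invariant under this equation. The same is then true of the
Hausdorff limit $\Lambda_X$.
\end{proof}

Fix a support $I$ and the model structure given by Theorem \ref{struct}. A priori
another support might give an essentially different product structure. Call a
support $J$ \emph{adapted} if every generic field with support $J$ satisfies
\eqref{leaf}, with $y$ regular, for our fixed $\cH$ and $\fw'$.

Let $Q$ be the union of the sets $\pi\Sigma_J$ with $J$ adapted. Passing to limits,
we see that every leaf in $Q$ has the form \eqref{leaf}, where now $y$ may be
singular. The vector $w_o$ is the component in $\bigoplus\fm_i$ of the barycenter of
the leaf, so $w$ is determined by the leaf. For $x$ in such a leaf put
$\Theta(x)=x-w_o$. Also define a diffeomorphism $\eta$ of $T_oM\setminus0$ by
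$g_0(\eta(x),\cdot)=\ell_x$.

\begin{lemma}\label{ratio}
For $x\in Q$, the vectors $\Theta(x)$ and $\eta(x)$ belong to the same Cartan
subspaces.
\end{lemma}

\begin{proof}
First let $y=\Theta(x)$ be regular. For $B$ in the Lie algebra of $\cH$,
differentiate the constant function $F^2(w_o+e^{tB}y)$ once and twice:
$$
g_0(\eta(x),By)=0,\qquad g_x(By,By)=g_0(B\eta(x),By).
$$
The first equation puts $\eta(x)$ in the Cartan subspace of $y$. For each root
$\beta$ of this subspace there is $B$ with $By\ne0$ and
$\beta(y)B\eta(x)=\beta(\eta(x))By$. There are constants $c,C>0$, independent of
$x$, with $cg_0\le g_x\le Cg_0$. So the second equation gives
$c\le\beta(\eta(x))/\beta(y)\le C$.

An arbitrary $x\in Q$ is a limit of points $x^n$ with $\Theta(x^n)$ regular and
$\Theta(x^n)\to\Theta(x)$. Hence $\Theta(x)$ and $\eta(x)$ lie in a common Cartan
subspace and are annihilated by the same roots.
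\end{proof}

\begin{lemma}\label{adapt}
If $X\in\Sigma_J$ satisfies \eqref{leaf} with $y$ regular, then $J$ is adapted.
\end{lemma}

\begin{proof}
The set $\Lambda_X$ is a translate of $\sum_{j\in J}\pi(O_{X_j})$. Since $y$ is
regular, the differences of its points span $\pi\g^s=\bigoplus_J\pi\g_j$. So the
differences of points of $\pi(O_{X_j})$ span $\pi\g_j$ for each $j\in J$.

Let $i\in I\cap J$ and $j\in J\setminus I$. The projection of $\Lambda_X$ to $\fm_i$
lies on a round sphere, and a parallelogram inscribed in a sphere is a rectangle. So
the projection of $\pi\g_j$ to $\fm_i$ is orthogonal to $\pi\g_i=\fm_i$, that is, it
is zero. Therefore
$$
\bigoplus_{j\in J\setminus I}\g_j\subset\bigoplus_{i\in I\setminus J}\fn_i .
$$
The image of the left side under $\pi$ has dimension $\sum_{I\setminus J}\dim\fm_i$.
But $\dim\fn_i\le\dim\fm_i$, with equality only for groups. So the factors $M_i$
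with $i\in I\setminus J$ are groups, and the inclusion is an equality.

Thus $J$ is obtained from $I$ by exchanging left and right translations on some
group factors. A regular adjoint orbit in $\fn_i$ projects onto a regular
$\cH$-orbit in $\fm_i$, just as one in $\g_i$ does. Lemmas \ref{kind1} and
\ref{sphere}, applied to the generic fields with support $J$, now show that $J$ is
adapted.
\end{proof}

\begin{pred}\label{form}
The metric $F$ is defined by admissible navigation data $(F_0,W)$ on the model space
\eqref{prod}, and $W$ takes its values in $\fw'$.
\end{pred}

\begin{proof}
If $I$ is empty, then $F$ is a translation invariant metric on $\R^k$ and we take
$W=0$. Otherwise the set $\Omega$ of those $x$ for which $\eta(x)$ is regular is
connected and dense. By Lemma \ref{ratio} it meets $Q$. By Lemmas \ref{disj},
\ref{ratio} and \ref{adapt}, $Q\cap\Omega$ does not meet $\pi\Sigma_J$ if $J$ is not
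adapted. So $Q\cap\Omega$ is open and closed in $\Omega$, and $Q=T_oM\setminus0$.

Let $\fa$ be a Cartan subspace as in Lemma \ref{perp}, and $P$ the orthogonal
projection onto it. Let $F^*$ be the norm on $T_oM$ that is $g_0$-dual to $F$, and
$\bar F$ the Minkowski norm on $\fa$ dual to $F^*|_\fa$. The map $\eta^{-1}$ is the
gradient of $F^{*2}/2$, so $P\eta^{-1}|_\fa$ is the gradient of its restriction to
$\fa$. Hence $P$ maps $\mathcal A=\eta^{-1}(\fa\setminus0)$ diffeomorphically onto
$\fa\setminus0$, and $F=\bar F\circ P$ on $\mathcal A$.

By Lemma \ref{ratio}, $\mathcal A=\Theta^{-1}(\fa)$. Since $\fa$ is orthogonal to the
winds, $\Theta=P$ on $\mathcal A$. In particular, $\Theta$ never vanishes. Moreover,
for each $y\in\fa\setminus0$ there is exactly one $W(y)\in\fw'$ for which
$W(y)_o+\cH y$ is a leaf. It is given by $W(y)_o=(P|_{\mathcal A})^{-1}y-y$, and $F$
equals $\bar F(y)$ on this leaf.

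Every $\cH$-orbit meets $\fa$. So $W$ and $\bar F$ extend to positively homogeneous
$\cH$-invariant maps $W$ and $F_0$ on $T_oM\setminus0$, and $y\mapsto y+W(y)_o$ is
inverse to $\Theta$. By the results quoted in Section 1, $W$ is smooth and $F_0$ is a
Minkowski norm. Extend both to parallel functions on $TM\setminus0$. Then \eqref{nav}
holds at $o$. It holds everywhere, because the transitive group
$\R^k\times\prod G_i$ lies in $\cG$, preserves $F$, and leaves each field in $\fw'$
invariant.
\end{proof}

\section{The proof of the main result}

\begin{lemma}\label{alg}
On a homogeneous Finsler manifold, the span of the Killing fields of constant length
is a Lie algebra with an invariant inner product.
\end{lemma}

\begin{proof}
The span is invariant under all isometries, so it is an ideal in the algebra of
Killing fields. By homogeneity $F(-v)/F(v)$ is bounded. So
$\sup_M\max\{F(Z),F(-Z)\}$ is a finite invariant norm on the span. The isometries
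therefore act on the span through a relatively compact group.
\end{proof}

We prove sufficiency in a form that also covers quotients. On a group factor of a
model space, let $N_i$ be the group of right translations. On a sphere in
$\mathbb C^m$, let $N_i$ be either the group $U(1)$ of unit scalars or, for even $m$,
the group $Sp(1)$ of unit scalars of an orthogonal quaternionic structure extending
the complex one. We call $N=\R^k\times\prod N_i$ a \emph{group of right shifts}. It
acts freely and properly, and its Lie algebra contains $\fw$.

\begin{pred}\label{suff}
Let $F$ be defined by admissible navigation data on a model space $M$. Let $\Gamma$ be
a discrete subgroup of a group of right shifts that leaves every field $W(y)$
invariant. Then $\Gamma$ preserves $F$, and $(M,F)/\Gamma$ is restrictively
CW-homogeneous.
\end{pred}

\begin{proof}
Let $L=\R^k\times\prod L_i$, where $L_i$ is the group of left translations, $U(m)$ or
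$Sp(m/2)$, according to the type of $N_i$. This group is transitive and commutes with
$N$. By \eqref{nav}, any element of $\cG$ that leaves all fields $W(y)$ invariant
preserves $F$. This applies to $\Gamma$, to $L$, and to the flows of the winds. In
particular, $M/\Gamma$ is homogeneous.

Given $y\in T_pM\setminus0$, there is a field $Y$ in the Lie algebra of $L$ with
$Y_p=y$, all of whose values lie in $\cG y$. It suffices to check this on each factor,
and it is clear for $\R^k$ and for groups. On a sphere write $y=pa+eb$, where $a$ is
an imaginary scalar, $b$ is real, and $p,e$ begin an orthonormal basis over
$\mathbb C$ or $\mathbb H$. Let $Y$ act on $p,e$ by the matrix
$\left(\begin{smallmatrix}a&-b\\ b&-a\end{smallmatrix}\right)$, and diagonally, with
entries $\sqrt{-1}\,|y|$, on the other basis vectors. Then $Y$ is skew-Hermitian and
$Y^2=-|y|^2$, as required.

The Killing field $X=Y+W(y)$ is $\Gamma$-invariant. At any point $q$ we have
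$X_q=Y_q+W(Y_q)_q$, so $F(X_q)=F_0(Y_q)=F_0(y)$. Its value $y+W(y)_p$ at $p$ is an
arbitrary nonzero vector. It remains to apply Proposition \ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly 1) implies 2), and 3) implies 2) by Proposition \ref{suff}. Assume 2). By
Proposition \ref{crit} and Lemma \ref{alg}, the Killing fields of constant length span
a compact transitive algebra with $\pi\Sigma=T_oM\setminus0$. Proposition \ref{form}
gives 3).

To obtain 1), we first show by a classical argument (compare \cite{War}) that every
geodesic minimizes up to its first conjugate point. By Lemma \ref{curv}, all conjugate
points have even multiplicity. Let $p'$ be a regular value of $\exp_p$. The cell
complex of paths from $p$ to $p'$ is connected and has no $1$-cells, so it has a single
$0$-cell. Hence a geodesic from $p$ to $p'$ without conjugate points is the minimizing
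one. By Sard's theorem, every geodesic segment without interior conjugate points is a
limit of such geodesics. This proves the claim.

Now join $o$ to a given point $p\ne o$ by a minimizing geodesic $\gamma:[0,1]\to M$.
Choose a limit $X$ of generic fields with $X_o=\dot\gamma(0)$. By Proposition
\ref{free} and continuity, the characteristic polynomial of $R_X$ is constant on $M$.
By Lemma \ref{curv}, all integral curves of $X$ have the same conjugate times as
$\gamma$. So all of them minimize on $[0,1]$. The time one map of $X$ is therefore a
Clifford-Wolf translation, and it carries $o$ to $p$.
\end{proof}

Much less than CW-homogeneity is needed to determine the underlying manifold.

\begin{corollary}
Let $M$ be a simply connected homogeneous Finsler manifold. If the values at one point
of its Killing fields of constant length form a set of positive measure, then $M$ is
diffeomorphic to a model space.
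\end{corollary}

\begin{proof}
The algebra of Lemma \ref{alg} is transitive, and it contains a generic field by
Proposition \ref{sard}. Apply Theorem \ref{struct}.
\end{proof}

\section{Manifolds with arbitrary fundamental group}

\begin{theorem}\label{quot}
A connected Finsler manifold is restrictively CW-homogeneous if and only if it is
isometric to $(M,F)/\Gamma$, where $F$ is defined by admissible navigation data
$(F_0,W)$ on a model space $M$, and $\Gamma$ is a discrete subgroup of a group of right
shifts that leaves every field $W(y)$ invariant.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{suff}. For necessity, let $M$ be the universal cover,
$\Gamma$ the deck group, and $\g$ the lift to $M$ of the algebra of Lemma \ref{alg}.
Proposition \ref{form} applies to $\g$ and provides the navigation data.

The group $\Gamma$ leaves each field in $\g$ invariant, so it commutes with the
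transitive group $\R^k\times\prod G_i$. A map with this property is determined by the
image of $o$, which is a fixed point of $\prod H_i$. On a sphere factor the fixed points
of $H_i$ are the multiples of $o$ by unit scalars. These scalars are complex for $SU(m)$,
quaternionic for $Sp(m/2)$, and real in the other cases. So $\Gamma$ lies in a group of
right shifts, with $N_i=U(1)$ on the spheres of type $SU(m)$. It is discrete because it
acts properly discontinuously. It leaves invariant the fields in $\fz$ and the Hopf
fields of those spheres, and hence all fields in $\fw'$.
\end{proof}

\section{The Riemannian case and new examples}

\begin{remark}\label{riem}
Suppose that the metric \eqref{nav} is Riemannian, so that the map $\eta$ is linear. Let
$\fa$ be as in Lemma \ref{perp}. For regular $y\in\fa$, the vector $\eta(y+W(y)_o)$ is
normal to $\cH y$ at $y$, so it lies in $\fa$. Thus the graph of $W|_\fa$ lies in the
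linear subspace $\eta^{-1}\fa$, and $W|_\fa$ is linear. Being Weyl invariant, $W$ is a
linear function of the component in $\R^k$ alone. Also $F_0|_\fa$ is Euclidean, so $F_0$
is a product metric \eqref{model} with rescaled factors. The map
$(t,p)\mapsto(t,\exp(W(t))p)$ of $\R^k\times\prod M_i$ is an isometry from $F_0$ to $F$.
In this way Theorem \ref{main} contains the classification of \cite{BN}.
\end{remark}

On a single sphere, a parallel homogeneous function is a multiple of $|y|$. So
\eqref{nav} gives only Randers metrics there, in agreement with \cite{XDS}. In higher
rank the dependence of the wind on the velocity produces metrics of a different kind.

\begin{example}
Let $M=SU(3)$ with the metric of the Killing form, and identify its tangent spaces with
$su(3)$ by translations. Fix a wind $w\ne0$ and a small $\varepsilon\ne0$, and put
$$
F_0(y)=|y|,\qquad W(y)=\varepsilon\,\frac{\det(\sqrt{-1}\,y)}{|y|^2}\,w .
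$$
The resulting left invariant metric $F$ is CW-homogeneous by Theorem \ref{main}. It is
reversible because $W$ is odd, and it is not Riemannian by Remark \ref{riem}. In
particular, it is not Randers.

Let $Y$ be a right invariant field with regular value $y$, and let $X=Y+W(y)$. By Lemma
\ref{curv}, the operator $A$ acts as $-\ad Y$ on a six-dimensional subspace of each
tangent space. On the orthogonal plane it is skew and annihilates $X$, so it vanishes
there. Hence
$$
\Ric(X)=\trace R_X=-\tfrac14\trace(\ad Y)^2=\tfrac14F^2(X),
$$
and by continuity $\Ric=F^2/4$ everywhere. The Ricci curvature of a Berwald metric is a
quadratic form. So $F$ is a reversible CW-homogeneous Einstein metric that is not
Berwald.
\end{example}

\end{document}
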